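\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\HD}{\dim_{\mathrm H}}
\newcommand{\BD}{\overline{\dim}_{\mathrm B}}
\newcommand{\Jac}{\operatorname{Jac}}

\title{Hausdorff dimension of the convergence boundary\\ of gradient descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Experiments indicate that the boundary between convergent and divergent runs of gradient descent is fractal. We prove this for regularized scalar factorization, the model studied by Liang and Mont\'ufar. The boundary of the convergence region in $\R^{2d}$ has Hausdorff and upper box dimensions strictly between $2d-1$ and $2d$. As the weight decay vanishes, both dimensions tend to an explicit limit, equal to $2d-1+0.312\ldots$ for the zero target, although without weight decay the region is essentially an ellipsoid. We also show that the boundary of trainability in the plane of hyperparameters has dimension greater than $1$.
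\end{abstract}

\section{Introduction}

\paragraph{Trainability.}
Gradient descent with learning rate $\eta$ iterates the map $\mathrm{id}-\eta\nabla L$. J.~Sohl-Dickstein \cite{SD} plotted the hyperparameters for which the training of a small neural network converges. He found boundaries with structure over more than ten decades of scale and with non-integer box-counting estimates. Related experiments appear in \cite{Liu,Zhu}. Is the dimension of such a boundary really non-integer? If so, what is its value?

S.~Liang and G.~Mont\'ufar \cite{LM} studied the phenomenon for the loss
\[
L(u,v)=\tfrac12\big(\langle u,v\rangle-y\big)^2+\tfrac\lambda2\big(|u|^2+|v|^2\big),\qquad u,v\in\R^d .
\]
This is a two-layer linear network of width $d$ with one training example, target $y$ and weight decay $\lambda$. Let $\cC\subset\R^{2d}$ be the set of initial points whose orbits converge. It is denoted by $\mathcal D''_\eta$ in \cite{LM} and agrees, up to a null set, with the basin of the global minimizers.

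For $\lambda=0$ and $\eta|y|<1$, the region is a solid ellipsoid up to a null set \cite[Theorem 1]{LM}. For $0<\lambda\le\min(1/\eta-|y|,1/(2\eta))$, the boundary $\partial\cC$, reduced to the plane by symmetry, is a union of three homeomorphic copies of itself \cite[Theorem 4]{LM}. A segment has this property too, so it gives no information on dimension. The evidence for non-integer dimension in \cite{LM} is numerical: a box-counting estimate of $1.249$ for one planar example. To our knowledge, no proof was available for any parameter.

\paragraph{Main result.}
We call $(\eta,\lambda,y)$ \emph{admissible} if
\[
\eta,\lambda>0,\qquad \eta\lambda<1,\qquad \eta(|y|+\lambda)\le1 .
\]
This includes the whole range considered in \cite[Theorem 4]{LM}. The upper box dimension $\BD$ of an unbounded set means the supremum over its bounded subsets.

\begin{theo}\label{theo:main}
For every $d\ge1$ and all admissible parameters, $\cC$ is open and unbounded, and
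\[
2d-1<\HD\partial\cC\le\BD\,\partial\cC<2d .
\]
\end{theo}

Unboundedness was proved in \cite{LM} for $y=0$ and observed numerically for other targets.

For small weight decay we find the value of the dimension. Given $|\nu|<1$, let $\rho(\nu)$ be the spectral radius of the operator on $C[-2,2]$
\[
\cL_\nu f(x)=\sum_{z^3-3z=x}\frac{f(z)}{1+\nu z+z^2},
\]
the three roots being counted with multiplicity.

\begin{theo}\label{theo:limit}
Fix $d$, $\eta$ and $y$ with $\eta|y|<1$. Then $1<\rho(\eta y)<3$ and
\[
\lim_{\lambda\to0^+}\HD\partial\cC=\lim_{\lambda\to0^+}\BD\,\partial\cC=2d-1+\frac{\log\rho(\eta y)}{\log3}.
\]
For $y=0$, the last term lies between $0.312$ and $0.313$.
\end{theo}

Thus an arbitrarily small weight decay turns the ellipsoid into a set whose dimension is larger by a definite amount.

\subsection{Hyperparameters}
In the experiments of \cite{SD} the initial point is typically fixed and the hyperparameters vary. Given $(u_0,v_0)\in\R^{2d}$, put
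\[
\kappa=\tfrac12\big|\,|u_0+v_0|-|u_0-v_0|\,\big| .
\]
For $d=1$ this is $\min(|u_0|,|v_0|)$. An orbit \emph{diverges} if it tends to infinity.

\begin{theo}\label{theo:rates}
Suppose that $u_0\ne\pm v_0$, $\kappa>0$ and $|y|\le\kappa^2/7$. For every $0<\lambda\le\kappa^2/7$, the learning rates which are limits both of convergent and of divergent learning rates form a set of positive Hausdorff dimension. The set of pairs $(\eta,\lambda)$ for which the orbit of $(u_0,v_0)$ converges has a boundary of Hausdorff dimension greater than $1$.
\end{theo}

We do not determine the dimension at a fixed $\lambda>0$, and we do not treat the non-linear networks of \cite{SD}.

\subsection{Methods}

\paragraph{Unfolding a Chebyshev map.}
The problem reduces to a polynomial map $G$ of the plane. The reduction, the ellipse which is invariant for $\lambda=0$, and the threefold structure of the boundary come from \cite{LM}. We derive again what we need. On the ellipse, the residual evolves by the Chebyshev polynomial $z^3-3z$. The transverse expansion is $1+\nu z+z^2$, which on average is weaker than the tangential expansion $3$. Weierstrass-type basin boundaries are expected in this situation \cite{MGOY}, and the limit in Theorem~\ref{theo:limit} has the form of T.~Bedford's pressure formula \cite{Bed}. That theory does not apply directly, since $\partial\cC$ is unbounded and $G$ is neither a skew product nor uniformly dominated.

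\paragraph{Upper estimates.}
We bound the area of neighbourhoods of $\partial\cC$ by sums of singular value functions, as is done for compact repellers in \cite{Fal,Zh}. Excursions towards infinity are controlled in a logarithmic metric, in which they have small weight.

\paragraph{Lower estimates.}
Far from the origin, one branch of $G$ contracts the norm by a fixed factor, while two others square it. Combining them gives a blender in the sense of C.~Bonatti and L.~D\'iaz \cite{BD}: every curve in a suitable family meets $\partial\cC$ in a Cantor set of definite dimension. This proves the lower bounds in Theorems~\ref{theo:main} and~\ref{theo:rates}.

For Theorem~\ref{theo:limit} we induce a Cantor repeller near the ellipse and enlarge it by two exceptional branches. An induced repeller with an exceptional branch was used by N.~Dobbs, J.~Graczyk and N.~Mihalache \cite{DGM} to bound the dimension of Julia sets near $z^2-2$. Here the added branches serve to verify the hypothesis of a theorem of J.~Li, W.~Pan, Y.~Tong and D.~Xu \cite{LPTX}. That preprint is used only for the lower bound in Theorem~\ref{theo:limit}.

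\paragraph{Notation and uniform constants.}
We write $A\lesssim B$ if $A\le CB$ with a constant whose dependence is specified in each section, and $A\sim B$ if $A\lesssim B\lesssim A$. A tilde denotes the value of a quantity after one step of the dynamics, and a subscript $n$ its value after $n$ steps.

\subsection{Structure of the paper}
Section~\ref{sec:plane} describes the planar map. Section~\ref{sec:area} gives a criterion for upper bounds and applies it to all admissible parameters. In Section~\ref{sec:cheb} we check the criterion with the sharp exponent at $\lambda=0$. Sections~\ref{sec:blender} and~\ref{sec:rep} contain the lower bounds.

\section{The planar map}\label{sec:plane}

\subsection{Reduction}
Put
\[
s=1-\eta\lambda,\qquad \tau=\eta/s,\qquad \nu=\tau y .
\]
Admissibility means $0<s<1$ and $|\nu|\le1$. Write $\sqrt\tau(u+v)=2ae$ and $\sqrt\tau(u-v)=2be'$, where $e,e'$ are unit vectors and $a,b\in\R$. Gradient descent keeps $e,e'$ fixed and acts on $(a,b)$ by
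\begin{equation}\label{equ:ab}
\tilde a=s(1-z)a,\qquad \tilde b=s(1+z)b,\qquad z=a^2-b^2-\nu .
\end{equation}
The map $(a,b,e,e')\mapsto(u,v)$ is smooth, proper and onto, and it is a local diffeomorphism where $ab\neq0$. The boundary in $\R^{2d}$ is the image of the product of the planar boundary with two spheres. So upper bounds for $\BD$, and lower bounds greater than $1$ for $\HD$, pass from the plane to $\R^{2d}$ with the addition of $2d-2$.

From now on $\cC$ is the planar convergence region and $(u,v)=(a+b,a-b)\in\R^2$. The map \eqref{equ:ab} becomes
\begin{equation}\label{equ:G}
G(u,v)=s\big(u(1-v^2)+\nu v,\ v(1-u^2)+\nu u\big),\qquad z=uv-\nu .
\end{equation}
It commutes with the exchange of $u$ and $v$. The change $(v,\nu)\mapsto(-v,-\nu)$ allows us to assume $\nu\ge0$ when convenient. We also consider $G$ for $s=1$.

Define
\[
m=1+\nu z+z^2\ge\tfrac34,\qquad \beta=2-\tfrac{\nu^2}2,\qquad c=(1-s^2)\beta,\qquad
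q=\tfrac{2-\nu}2a^2+\tfrac{2+\nu}2b^2-\beta .
\]
Direct computation gives
\begin{gather}
a^2=\tfrac q2+\tfrac14(2+\nu)(2+z),\qquad b^2=\tfrac q2+\tfrac14(2-\nu)(2-z),\label{equ:abq}\\
\tilde q=s^2mq-c,\qquad \tilde z+\nu=s^2(z^3-3z-2zq+\nu),\label{equ:q}\\
\det DG=-s^2(3m+2q).\label{equ:det}
\end{gather}
In particular, the interior $\{q<0\}$ of the ellipse is forward invariant.

\begin{lem}\label{lem:three}
Every point of $\{q\ge0\}$ has exactly three preimages. They lie in $\{q\geq0\}$.
\end{lem}
\begin{proof}
The second claim and the properness of $G$ follow from \eqref{equ:q}. By \eqref{equ:det}, the number of preimages is locally constant on the connected set $\{q\ge0\}$. A point with $\tilde b=0$ and $\tilde a$ large has one preimage with $b=0$ and two with $z=-1$.
\end{proof}

\subsection{Convergent and divergent orbits}

\begin{lem}\label{lem:conv}
If $s<1$, then $\cC=\bigcup_{n\ge0}G^{-n}\{q<0\}$. In particular, $\cC$ is open.
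\end{lem}
\begin{proof}
A non-zero fixed point has either $b=0$ and $z=1-1/s$, or $a=0$ and $z=1/s-1$. By \eqref{equ:abq}, all fixed points lie in $\{q<0\}$. This gives one inclusion.

Conversely, let $q<0$ and $\nu\ge0$. Put $r=-q/\beta\in(0,1]$. Then
\[
\tilde r=s^2mr+1-s^2\ge\big(1+s^2(\nu z+z^2)\big)r .
\]
If $\nu=0$, then $m\ge1$, so $r_n\to1$ and the orbit tends to the origin. If $\nu>0$, put $\ell=1/(s^2\nu)\ge1$. Bernoulli's inequality gives
\[
(\tilde r/r)^\ell\ge1+z+z^2/\nu\ge|1+z| .
\]
Hence $|\tilde b|\,\tilde r^{-\ell}\le s|b|\,r^{-\ell}$, and $b_n\to0$.

The $\omega$-limit set $\Omega$ therefore lies in $\{b=0,\ a^2\le2+\nu\}$, and $G(\Omega)=\Omega$. In the variable $t=\sqrt s\,|a|$, the dynamics on this segment is
\[
f(t)=t\,|k-t^2|,\qquad t^2\le k+s,\qquad\text{where } k=s(1+\nu)<2 .
\]
We have $f(t)\le st$ if $t^2\ge k$, and $f(t)<\sqrt k$ if $t^2\le k$. So $t<\sqrt k$ on $\Omega$. If $k\le1$, then $f(t)<t$ on $(0,\sqrt k)$ and $\Omega=\{0\}$.

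Let $k>1$. A two-cycle $\{t,t'\}\subset[0,\sqrt k]$ would satisfy $t^2\pm tt'+t'^2=k\pm1$, whence $(t-t')^2=k-2<0$. A continuous self-map of a compact interval without two-cycles has only convergent orbits \cite{Cop}. As $0$ is repelling, $f$-orbits in $(0,\sqrt k)$ tend to $\sqrt{k-1}$. The two corresponding fixed points of $G$ have multipliers $3-2k$ and $2s-1$, so they are sinks. Thus either $\Omega=\{0\}$ or $\Omega$ contains a sink. In both cases the orbit converges.
\end{proof}

Let $s\ge s_0>0$ and $K=(2+2/s_0)^{1/2}$. On
\[
E=\{\min(|u|,|v|)>K\},
\]
formula \eqref{equ:G} gives $|\tilde u|\ge s(K^2-2)|u|\ge2|u|$, and likewise $|\tilde v|\geq 2|v|$. Both coordinates change sign. So $E$ is forward invariant and its points diverge.

For $s<1$, let $Y$ be the closed, forward invariant set of points which never enter $\{q<0\}\cup E$. Then
\[
\partial\cC\subset Y\subset\{q>0\}\cap\{\min(|u|,|v|)\le K\}.
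\]

In the next lemma the parameters may vary. We let $G$ act on triples $(x,s,\nu)$, keeping $s$ and $\nu$ fixed.

\begin{lem}\label{lem:cross}
Consider a path of triples $(x,s,\nu)$ with $0<s<1$ and $|\nu|\le1$, along which $z$ takes both values $-1$ and $1$. Then the path contains a convergent point.
\end{lem}
\begin{proof}
Otherwise all images of the path lie in $\{q\ge0\}$. Take a subpath on which $|z|\le1$, with $z=-1$ at one end and $z=1$ at the other. By \eqref{equ:ab}, its image joins $\{b=0\}$ to $\{a=0\}$. By \eqref{equ:abq}, it joins $\{z\ge2\}$ to $\{z\le-2\}$, so the argument can be repeated.

The nested subpaths have a common point, for which $|z_n|\le1$ and $q_n\ge0$ for all $n$. Then $|a_nb_n|\le s^{2n}|a_0b_0|\to0$. But \eqref{equ:abq} gives $a_n^2,b_n^2\ge1/4$, a contradiction.
\end{proof}

Every segment $\{u\}\times[-2,2]$ with $|u|\ge1$ therefore meets $\cC$, and $\cC$ is unbounded.

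\section{Area estimates and the upper bound}\label{sec:area}

In this section and the next, distances, areas, norms of derivatives and the (positive) Jacobian $\Jac$ refer to the flat metric
\[
\frac{du^2}{1+u^2}+\frac{dv^2}{1+v^2}.
\]
It is comparable to the Euclidean metric on bounded sets. Its area form is $du\,dv/\omega$, where $\omega=\sqrt{(1+u^2)(1+v^2)}$. Put $|x|=\max(1,|u|,|v|)$ and
\[
U=\{q\ge0,\ \min(|u|,|v|)\le3K\},\qquad U_n=\bigcap_{k=0}^nG^{-k}U .
\]
The area of $U\cap\{R\le|x|\le2R\}$ is bounded independently of $R$.

\subsection{Estimates near infinity}
The constants in this subsection depend only on $s_0$, and $s\in[s_0,1]$.

\begin{lem}\label{lem:inf}
Let $x=(u,v)$ with $|v|\le4K$ and $|u|$ large. Then $|Gx|\lesssim|x|^2$ and $\|DG(x)\|\lesssim|x|^2$. If $|v|\ge1/4$, then $\|DG(x)\|\lesssim|x|$. If $Gx\in U$, then $x$ is of one of two types:
\begin{itemize}
\item \emph{central}: $|v-\nu/u|\lesssim|x|^{-2}$ and $\Jac G(x)\sim|x|^2$;
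\item \emph{outer}: $\big||v|-1\big|\lesssim|x|^{-1}$ and $\Jac G(x)\sim|x|$.
\end{itemize}
\end{lem}
\begin{proof}
The Euclidean derivative is
\[
s\begin{pmatrix}1-v^2&\nu-2uv\\ \nu-2uv&1-u^2\end{pmatrix}.
\]
In our metric, its first row is $O(|x|)$ and its second row is $O\big(|x|^2/(1+|\tilde v|)\big)$. If $|v|\ge1/4$, then $|\tilde v|\sim|x|^2$. This proves the bounds on the norm.

By \eqref{equ:G}, the condition $|\tilde v|\le3K$ forces the central position and $|\tilde u|\sim|x|$. The condition $|\tilde u|\le3K$ forces the outer position and $|\tilde v|\sim|x|^2$. Finally,
\[
\Jac G(x)=s^2(3m+2q)\,\frac{\omega(x)}{\omega(Gx)}\sim\frac{|x|^3}{|Gx|}.\qedhere
\]
\end{proof}

For $x\in U$, put $\Lambda(x)=C|x|$ if $\min(|u|,|v|)\ge1/2$, and $\Lambda(x)=C|x|^2$ otherwise. We choose $C\ge1$ so that $G$ is $\Lambda(x)$-Lipschitz on the ball of radius $1/10$ about $x$. For $0\le t<1$ and $x\in U_1$,
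\begin{equation}\label{equ:weight}
\frac{\Lambda(x)^t}{\Jac G(x)}\lesssim|x|^{t-1}\lesssim|Gx|^{-(1-t)/2}.
\end{equation}
Write $\|\cdot\|_+=\max(1,\|\cdot\|)$ and define
\[
S_n(t)=\sup_{p\in U}\ \sum_{x\in U_n,\ G^nx=p}\frac{\|DG^n(x)\|_+^t}{\Jac G^n(x)} .
\]
By Lemma~\ref{lem:three} and \eqref{equ:weight}, the points with $|G^kx|>R$ for some $k<n$ contribute at most
\begin{equation}\label{equ:tail}
C_1^nR^{t-1}
\end{equation}
to each sum, where $C_1$ is a constant. This remains true if the norm is replaced by $\prod_{k<n}\Lambda(G^kx)$.

The other terms come from a compact set on which $G$ is a local diffeomorphism, and the conditions defining $U_n$ are closed. It follows that, for each $n$, \emph{$S_n(t)$ is upper semicontinuous in $(s,\nu,t)\in[s_0,1]\times[-1,1]\times[0,1)$}.

\subsection{A criterion}
In the rest of this section, constants may depend on all parameters.

\begin{prop}\label{prop:crit}
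Let $s<1$ and $0<t<1$. If $S_N(t)<1$ for some $N$, then $\BD\, Y\le2-t$.
\end{prop}
\begin{proof}
Let $\delta$ be the distance to $Y$ and $V=\{\delta<r\}$, with $r\le1/10$ so small that $V\subset U$. Put $V_n=\bigcap_{k=0}^nG^{-k}V$. Since $G(Y)\subset Y$, we have $\delta(Gx)\le\Lambda(x)\delta(x)$ on $V$.

Assign to $x\in V_N$ the \emph{block constant} $(1+\epsilon)\|DG^N(x)\|_+$ if $|G^kx|\le R$ for all $k<N$, and $\prod_{k<N}\Lambda(G^kx)$ otherwise. By \eqref{equ:tail}, we can choose $\epsilon$ small and $R$ large so that the sums defining $S_N(t)$ remain at most some $\vartheta<1$ when the norms are replaced by block constants. We then decrease $r$ so that the block constant bounds $\delta(G^Nx)/\delta(x)$.

Write $n=kN+j$ with $1\le j\le N$. For $x\in V_n$, let $\Lambda_n(x)\ge1$ be the product of $k$ successive block constants and of the values of $\Lambda$ at the last $j$ steps. Then $\delta(G^nx)\le\Lambda_n(x)\delta(x)$. Applying \eqref{equ:weight} to the last $j$ steps,
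\begin{equation}\label{equ:sum}
\sum_{x\in V_n,\ G^nx=p}\frac{\Lambda_n(x)^t}{\Jac G^n(x)}\lesssim\vartheta^{n/N}|p|^{-(1-t)/2}.
\end{equation}
The last factor is integrable on $U$. By a change of variables, the area of $V_n$ tends to zero, so almost every orbit leaves $V$.

Let $V'=V\setminus V_1$. Decomposing $V$ according to the first time an orbit is in $V'$, and using \eqref{equ:sum} again, we get for every bounded set $B$
\begin{equation}\label{equ:int}
\int_{V\cap B}\delta^{-t}\lesssim\int_{V'\cap B}\delta^{-t}+\int_{V'}|x|^{-(1-t)/2}\,\delta(x)^{-t}.
\end{equation}
On $V'$ we have $\delta\ge r/\Lambda$. Hence $\delta^{-t}$ is bounded on bounded subsets of $V'$.

Let $x=(u,v)\in V'$ with $|u|$ large, and put
\[
\zeta(x)=\min\big(|v-1|,\ |v+1|,\ |v-\nu/u|\big).
\]
This function is Lipschitz in our metric. A point $x^*\in Y$ nearest to $x$ is either central or outer, and in both cases $\zeta(x^*)\lesssim1/\Lambda(x)\lesssim\delta(x)$. Therefore $\zeta(x)\lesssim\delta(x)$. The case of large $|v|$ is symmetric.

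Since $t<1$, the integral of $\delta^{-t}$ over $V'\cap\{2^j\le|x|\le2^{j+1}\}$ is thus bounded independently of $j$. So \eqref{equ:int} is finite. The area of $B\cap\{\delta<r'\}$ is then $O(r'^{\,t})$, which proves the claim.
\end{proof}

\subsection{Upper bound in Theorem \ref{theo:main}}

\begin{prop}\label{prop:upper}
If $s<1$, then $S_n(0)\to0$. Consequently $\BD\, Y<2$.
\end{prop}
\begin{proof}
For $p\in U$, put $\cT f(p)=\sum_{x\in U,\,Gx=p}f(x)/\Jac G(x)$. Then $S_n(0)=\sup\cT^n1$. Each of the three preimages $x$ of $p$ satisfies
\[
q(x)\,|\det DG(x)|\ge3s^2m(x)q(x)=3\big(q(p)+c\big).
\]
So the function $f=\omega/q$, defined on $U\cap\{q>0\}$, satisfies
\[
\cT f\le\frac{\omega}{q+c}.
\]
The right-hand side is bounded on $U$.

By \eqref{equ:weight}, there is $R$ such that on $\{|p|\ge R\}$ the function $f$ is bounded and $\cT1\le1/2$. On $\{|p|\le R\}$, the function $f$ is bounded away from zero and $\cT f\le(1-2\epsilon)f$ for some $\epsilon>0$. Choose $\alpha>0$ with $\alpha\cT1\le\epsilon f$ there. Considering the two regions separately, we find $\vartheta<1$ with
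\[
\cT(f+\alpha)\le\vartheta(f+\alpha).
\]
Since $\cT(f+\alpha)$ is bounded, $S_n(0)\lesssim\vartheta^n$. By semicontinuity, $S_N(t)<1$ for some $N$ and some $t>0$, and Proposition~\ref{prop:crit} applies.
\end{proof}

\section{The Chebyshev limit}\label{sec:cheb}

Throughout this section $s=1$ and $0\le\nu<1$. Now $\tilde q=mq$, and every point with $z=0$ is fixed. Near the ellipse we use the coordinates $(\theta,q)$ given by
\begin{equation}\label{equ:theta}
a=\sqrt{(2+\nu)(1+q/\beta)}\,\cos\theta,\qquad b=\sqrt{(2-\nu)(1+q/\beta)}\,\sin\theta .
\end{equation}
On the ellipse, $z=2\cos2\theta$ and $G$ acts by $T\theta=\pi-3\theta$. Put
\[
\psi(\theta)=\log m(2\cos2\theta).
\]
On functions of $z$, the transfer operator of $T$ with potential $-\psi$ is $\cL_\nu$. Hence \cite{Bow}
\begin{equation}\label{equ:var}
\log\rho(\nu)=\max_\mu\Big(h(\mu)-\int\psi\,d\mu\Big),
\end{equation}
where $\mu$ ranges over $T$-invariant probability measures and $h$ is the entropy. The maximum is attained by an ergodic \emph{equilibrium state}.

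\subsection{Transverse expansion and pressure}

\begin{lem}\label{lem:two}
Let $q\ge0$. If $-\nu\le z<0$, then $\tilde z>0$ and $m(z)m(\tilde z)>1$. Otherwise $m(z)\ge1$, with equality only for $z=0$.

Consequently $q_n\ge\frac34q_0$ for all $n$. Moreover, $\int\log m\,d\mu>0$ for every compactly supported invariant probability measure $\mu$ on $\{q\ge0\}$ which is not carried by $\{z=0\}$.
\end{lem}
\begin{proof}
In the first case, $\tilde z=|z|(3+2q-z^2)\ge|z|$, so
\[
m(z)m(\tilde z)\ge(1+z^2)^2-\nu^2z^2>1 .
\]
The second case is clear. For the consequences, pair each time at which $-\nu\le z<0$ with the following one. In a finite orbit, only the last factor $m\ge3/4$ can be left unpaired and smaller than $1$.
\end{proof}

\begin{lem}\label{lem:rho}
We have $1<\rho(\nu)<3$, and the equilibrium state satisfies $0<\int\psi\,d\mu<h(\mu)\le\log3$. Also $1.409<\rho(0)<1.41$.
\end{lem}
\begin{proof}
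The roots of $z^3-3z=x$ satisfy $\sum z_j=0$ and $\sum z_j^2=6$. Thus $\sum m(z_j)=9$ and $\cL_\nu1\ge1$. Equality requires $m(z_j)=3$ for all $j$, hence a double root. The remaining root is then $\pm2$, and $m(\pm2)>3$. So $\cL_\nu1>1$ and $\rho(\nu)>1$.

By \eqref{equ:var} and Lemma~\ref{lem:two}, the equilibrium state has $h(\mu)>\int\psi\,d\mu\geq 0$. It is therefore not carried by the finite set $\{z=0\}$, and $\int\psi\,d\mu>0$. This gives $\rho(\nu)<3$.

For $\nu=0$ we use rational test functions, as in \cite{LSY}. Let $g_k(z)=1/(z^2+k^2)$. Partial fractions give
\[
\cL_0g_k=\frac{24\,g_4-3(k^2+1)(k^2+3)\,g_{k^3+3k}}{k^2-1}\qquad(k>1).
\]
Take $f=g_4-46g_{76}$ and $\rho_0=\frac85-\frac{1104}{5775}=1.40883\ldots$. On $[-2,2]$ we get
\[
0.042<f<0.055,\qquad 3.9\cdot10^{-5}<\cL_0f-\rho_0f<4.1\cdot10^{-5}.
\]
Hence $1.409f<\cL_0f<1.41f$.
\end{proof}

\subsection{Upper bound in Theorem \ref{theo:limit}}

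\begin{fact}[Cao--Feng--Huang \cite{CFH}]\label{fact:cfh}
Let $\sigma$ be a continuous self-map of a compact metric space, and let $f_n$ be continuous functions with $f_{n+k}\le f_n+f_k\circ\sigma^n$. For every $\epsilon>0$, the exponential growth rate of the largest sum $\sum e^{f_n}$ over $(n,\epsilon)$-separated sets is at most
\[
\sup_{\mu\ \mathrm{ergodic}}\Big(h(\mu)+\lim_{n\to\infty}\frac1n\int f_n\,d\mu\Big).
\]
\end{fact}

\begin{prop}\label{prop:sharp}
If $s=1$ and $0<t<1-\log\rho(\nu)/\log3$, then $S_n(t)\to0$.
\end{prop}
\begin{proof}
By \eqref{equ:weight}, there is $R$ such that $\Lambda^t/\Jac G\le1/6$ on $U_1\cap\{q>R\}$. Let $\Sigma_n$ be defined as $S_n(t)$, but with the supremum restricted to $q(p)\le R$. Split each backward orbit at the first preimage which lies in $\{q\le R\}$. This gives
\[
S_n(t)\lesssim2^{-n}+\sum_{k<n}2^{-k}\,\Sigma_{n-k-1}.
\]
It suffices to show that $\Sigma_n\to0$.

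Let $X$ be the compact space of backward orbits $(x_0,x_{-1},\dots)$ contained in $\{0\le q\le2R\}$, and let $\sigma$ delete the first term. By Lemma~\ref{lem:two}, every backward orbit starting in $\{0\le q\le R\}$ belongs to $X$. Distinct $n$-th preimages of a point give $(n+1,\epsilon)$-separated elements of $X$, for a fixed $\epsilon$. We apply Fact~\ref{fact:cfh} to
\[
f_n=\log\frac{\|DG^n(x_{-n})\|_+^t}{\Jac G^n(x_{-n})}.
\]
An ergodic measure on $X$ is the natural extension of an ergodic $G$-invariant measure $\mu$, with the same entropy. There are two cases.

Suppose that $\mu$ is carried by $\{q>0\}$. Recurrence and $\tilde q=mq$ give $\int\log m\,d\mu=0$. By Lemma~\ref{lem:two}, $\mu$ is a point mass at a fixed point with $z=0$. The multipliers there are $1$ and $-(3+2q)$. The quantity in Fact~\ref{fact:cfh} equals $(t-1)\log(3+2q)\le(t-1)\log3$.

Otherwise $\mu$ is carried by the ellipse. Its Lyapunov exponents are $\log3$ and $\chi=\int\psi\,d\mu$, and the quantity equals
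\[
h(\mu)-\chi-\log3+t\max(\chi,\log3).
\]
If $\chi\le\log3$, this is at most $\log\rho(\nu)-(1-t)\log3$, by \eqref{equ:var}. If $\chi>\log3$, it is at most $(t-1)\log3$, because $h(\mu)\le\log3$.

The supremum is therefore negative, and $\Sigma_n$ decays exponentially.
\end{proof}

As $\lambda\to0$, we have $(s,\nu)\to(1,\eta y)$. Proposition~\ref{prop:sharp}, the semicontinuity of $S_N(t)$ and Proposition~\ref{prop:crit} yield
\begin{equation}\label{equ:limsup}
\limsup_{\lambda\to0^+}\BD\,\partial\cC\le1+\frac{\log\rho(\eta y)}{\log3}.
\end{equation}

\section{Induced Cantor sets far from the origin}\label{sec:blender}

Fix $0<s_0\le s_1<1$. The constants in Section~\ref{sec:trans} depend only on $s_0$ and $s_1$.

\subsection{Transversals}\label{sec:trans}

\begin{defi}
A \emph{transversal} over an interval $I\subset[-2,2]$ is a $C^1$ curve $w\mapsto(x(w),s(w),\nu(w))$, $w\in I$, where $x(w)$ has the form $(g(w),w)$ or $(w,g(w))$, and
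\[
s_0\le s\le s_1,\qquad|\nu|\le1,\qquad|g'|\le2|g|,\qquad|s'|,|\nu'|\le4 .
\]
It is \emph{full} if $I=[-2,2]$. Its \emph{height} is then $|g(0)|$.
\end{defi}

\begin{lem}\label{lem:step}
The following holds for all sufficiently large $H$.
\begin{itemize}
\item[\rm(a)] A full transversal of height $H$ has a subarc which $G$ maps onto a full transversal of height between $s_0H/2$ and $(1+s_1)H/2$.
\item[\rm(b)] A transversal over $\pm[\frac12,\frac32]$ with $|g(\pm1)|=H$ has a subarc which $G$ maps onto a full transversal of height $\sim H^2$.
\end{itemize}
In both cases, the induced change of the variable $w$ has derivative of modulus between $2$ and $O(H^2)$.
\end{lem}
\begin{proof}
By symmetry, assume that the curve is $u=g(v)$. Along it,
\begin{align*}
\frac{d\tilde u}{dv}&=s\big((1-v^2)g'+\nu-2uv+\nu'v\big)+\frac{s'}s\,\tilde u,\\
\frac{d\tilde v}{dv}&=s\big(1-u^2+(\nu-2uv)g'+\nu'u\big)+\frac{s'}s\,\tilde v .
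\end{align*}

(a) Consider the interval $|v|\le3/H$. There $u=g(0)+O(1)$ and $\tilde v=O(H)$, so
\[
\tilde u=s(0)g(0)+O(1),\qquad \frac{d\tilde u}{dv}=O(H),\qquad \frac{d\tilde v}{dv}=-su^2+O(H).
\]
At the two endpoints, $\tilde v$ has opposite signs and modulus $\sim H$. On the subarc where $|\tilde v|\le2$, the image is a graph over $\tilde v\in[-2,2]$ of slope $O(1/H)$. The derivatives of $s$ and $\nu$ with respect to $\tilde v$ are $O(H^{-2})$.

(b) Consider the interval $|v\mp1|\le H^{-1/2}$. There $\tilde u=O(H^{1/2})$ and
\[
|\tilde v|\sim H^2,\qquad \frac{d\tilde u}{dv}=-2suv+O(H^{1/2}),\qquad \frac{d\tilde v}{dv}=O(H^2).
\]
At the two endpoints, $\tilde u$ has opposite signs and modulus $\sim H^{1/2}$. On the subarc where $|\tilde u|\le2$, the image is a graph over $\tilde u\in[-2,2]$ with values of modulus $\sim H^2$ and slope $O(H)$. The derivatives of $s$ and $\nu$ with respect to $\tilde u$ are $O(1/H)$.
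\end{proof}

\begin{prop}\label{prop:cantor}
There are $R,\gamma>0$ such that every full transversal of height at least $R$ contains a set of Hausdorff dimension at least $\gamma$ whose points are limits, along the transversal, both of convergent and of divergent points.
\end{prop}
\begin{proof}
Take $R$ large, and call a full transversal \emph{good} if its height lies in $[R,2R/s_0]$. By repeated use of (a), every full transversal of height at least $R$ has a subarc mapped by an iterate of $G$ onto a good one. So we may start with a good transversal.

Apply (b) at $1$ and at $-1$, and then apply (a) a bounded number of times. We obtain two subarcs, over subintervals of $[\frac12,\frac32]$ and $[-\frac32,-\frac12]$, each mapped by an iterate of $G$ onto a good transversal. The changes of variable have derivatives of modulus between $2$ and a constant $M$.

Repeating the construction gives a binary tree of nested intervals with lengths tending to zero. The two children of an interval of generation $k$ are at distance at least $M^{-k}$. The limiting Cantor set therefore has dimension at least $\gamma=\log2/\log M$.

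Every good transversal contains a convergent point, by Lemma~\ref{lem:cross}. It also contains a divergent point, because its endpoint $w=2$ is mapped into $E$. Hence every interval of the tree contains points of both kinds.
\end{proof}

\begin{fact}[Marstrand's slicing theorem, see {\cite[Theorem 7.7]{Mat}}]\label{fact:slice}
Let $A\subset\R^2$. If a family of parallel lines of positive measure meets $A$ in sets of Hausdorff dimension at least $\gamma>0$, then $\HD A\ge1+\gamma$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Keep $s$ and $\nu$ constant. Each segment $\{u\}\times[-2,2]$ with $u\ge R$ is a full transversal. Proposition~\ref{prop:cantor} and Fact~\ref{fact:slice} give $\HD\partial\cC\ge1+\gamma$. The upper bound is Proposition~\ref{prop:upper}. Openness and unboundedness were shown in Section~\ref{sec:plane}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:rates}}
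By the reduction of Section~\ref{sec:plane} and the symmetries, we may assume that $d=1$ and $u_0>v_0=\kappa$. Fix $\lambda$ and use $\tau=\eta/s$ as the parameter. The initial triple is
\[
x=\sqrt\tau\,(u_0,v_0),\qquad s=\frac1{1+\lambda\tau},\qquad \nu=\tau y .
\]
For $0<\tau\le\bar\tau:=7/\kappa^2$ we have $s\ge1/2$ and $|\nu|\le1$. Take $s_0=1/2$, so that $K=\sqrt6$. At $\bar\tau$, the point $x$ lies in the forward invariant set $E\cap\{uv>0\}$, on which $z>1$.

We shall show that some iterate of this curve is a transversal of large height.

\paragraph{Monotonicity.}
Let $\Omega_n$ be the set of $\tau\in(0,\bar\tau]$ for which $z_0,\dots,z_n>1$. Put $A_k=a_k^2/\tau$ and $\varrho_k=b_k^2/a_k^2$. Then $A_0$ and $\varrho_0>0$ do not depend on $\tau$, and
\[
\frac{z_k}\tau=A_k(1-\varrho_k)-y,\qquad
A_{k+1}=\Big(\eta\,\frac{z_k}\tau-s\Big)^2A_k,\qquad
\varrho_{k+1}=\Big(\frac{z_k+1}{z_k-1}\Big)^2\varrho_k .
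\]
If $z_k>1$, then $\varrho_k<1$ and $\eta z_k/\tau>s$. Moreover, $\eta$ increases and $s$ decreases with $\tau$. By induction, on $\Omega_n$ and for $k\le n$,
\begin{equation}\label{equ:mono}
\frac{dA_k}{d\tau}\ge0,\qquad\frac{d\varrho_k}{d\tau}\le0,\qquad\frac{dz_k}{d\tau}>0 .
\end{equation}
Thus $\Omega_n=(\tau_n,\bar\tau]$ with $\tau_n>0$. If $z_k=1$ and $b_k\neq0$, then $z_{k+1}=-b_{k+1}^2-\nu<1$. It follows that $z_n=1$ at $\tau_n$, and that $\tau_n<\tau_{n+1}$.

The limit $\tau_*=\lim\tau_n$ belongs to every $\Omega_n$. At $\tau_*$, the sequence $\varrho_n$ is increasing and bounded, so $z_n\to\infty$. This orbit never enters $E$, since otherwise all $\tau$ near $\tau_*$ would belong to every $\Omega_n$. By Lemma~\ref{lem:inf}, its points are eventually of outer type, because central points have $z$ close to $0$.

\paragraph{Transversality.}
On $\Omega_n$, the two coordinates of $G^nx$ have the same sign. Denote their moduli by $g>w$. Then $|a_n|=(g+w)/2$ and $\sqrt{\varrho_n}=(g-w)/(g+w)$. By \eqref{equ:mono}, $w/g$ is non-decreasing and
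\[
\frac{d\log w}{d\tau}\ge\frac{d\log(g+w)}{d\tau}\ge\frac1{2\tau}.
\]
So $w$ can be used as the parameter. Where $w\ge1/2$, we obtain
\[
-1\le\frac{dg}{dw}\le2g,\qquad \Big|\frac{d\nu}{dw}\Big|\le4\tau|y|\le4,\qquad\Big|\frac{ds}{dw}\Big|\le4\tau\lambda\le4 .
\]
At $\tau_*$ we have $w\to1$ and $g\to\infty$ as $n\to\infty$. Hence, for large $n$, $g$ is large on the whole part of the curve where $\frac12\le w\le\frac32$. At $\bar\tau$ we have $w>\sqrt6$. At $\tau_n$ we have $gw=1+\nu\le2$, which forces $w<1/2$.

The curve therefore contains a transversal over $\pm[\frac12,\frac32]$, with $s_1=1/(1+\lambda\tau_0)$ and with $|g(\pm1)|$ as large as we wish. Lemma~\ref{lem:step}(b) and Proposition~\ref{prop:cantor} prove the first assertion.

The bound $\gamma$ depends only on $s_0$ and $s_1$, so it is uniform for $\kappa^2/14\le\lambda\le\kappa^2/7$. Fact~\ref{fact:slice} gives the second assertion.\qed

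\section{Cantor repellers and the sharp lower bound}\label{sec:rep}

\subsection{Preliminaries}
A \emph{horseshoe repeller} of a smooth surface map is a compact, locally maximal, uniformly expanding invariant set on which the map is conjugate to a one-sided full shift. If it has a dominated splitting, the strong unstable direction at a point may depend on the chosen backward orbit. The repeller is \emph{$su$-non-integrable} if some point has two backward orbits with different strong directions.

\begin{fact}[Li--Pan--Tong--Xu {\cite[Theorem C]{LPTX}}]\label{fact:lptx}
Consider a $C^{1+\alpha}$ horseshoe repeller on a surface which has a dominated splitting and is $su$-non-integrable. Every Bernoulli measure on it with positive weights has Hausdorff dimension equal to its Lyapunov dimension. If the entropy $h$ and the Lyapunov exponents $\chi_1>\chi_2$ satisfy $h>\chi_2$, this dimension is $1+(h-\chi_2)/\chi_1$.
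\end{fact}

\paragraph{Rescaling.}
Fix $\eta$ and $y$ with $0\le\eta y<1$, and let $\psi$ be the function of Section~\ref{sec:cheb} for $\nu=\eta y$. Use the coordinates \eqref{equ:theta} and put $q=cQ$. As $\lambda\to0$, we have $c\to0$. By \eqref{equ:q}, the map $G$ converges in $C^1$, on compact sets of $(\theta,Q)$, to
\[
\Phi(\theta,Q)=\big(T\theta,\ e^{\psi(\theta)}Q-1\big).
\]
We construct a repeller for an iterate of $\Phi$ and then perturb it.

\paragraph{Strong directions.}
A slope $dQ/d\theta=AQ+B$ is mapped by $D\Phi$ to $\tilde A\tilde Q+\tilde B$, where
\[
\tilde A=-\tfrac13(A+\psi'),\qquad\tilde B=\tilde A-\tfrac13e^\psi B .
\]
On a repeller where the expansion of $\theta$ dominates that of $Q$, the strong direction for a backward orbit $(\theta_{-k})$ therefore has slope $AQ+B$, with
\begin{equation}\label{equ:AB}
A=\sum_{k\ge1}(-3)^{-k}\psi'(\theta_{-k}),\qquad
B=\sum_{k\ge0}(-3)^{-k}e^{\psi(\theta_{-1})+\dots+\psi(\theta_{-k})}A_{-k}.
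\end{equation}
Here $A_{-k}$ is the value of $A$ at time $-k$. The series for $A$ converges for every backward orbit of $T$, and $|A|\le\sup|\psi'|$.

The point $\theta_*=\pi/4$ is fixed by $T$ and has $z=0$, so $\psi(\theta_*)=0$.

\begin{lem}\label{lem:pasts}
There are two non-constant backward orbits of $\theta_*$ which converge to $\theta_*$ and give different values of $A$. Along each of them, $\sum_{k\ge1}\psi(\theta_{-k})$ converges and is positive.
\end{lem}
\begin{proof}
Suppose that $A$ at $\theta_*$ does not depend on the backward orbit. By the formula for $\tilde A$, the same holds at every iterated preimage of $\theta_*$, and by continuity at every point. Then $A$ is a continuous function on the circle with $-3A\circ T=A+\psi'$.

Integration gives $\int A\,d\theta=0$. Hence $A=F'$ for a function $F$ on the circle, and $\psi-F\circ T+F$ is constant. So $\psi$ has the same average on all periodic orbits. This is false: $\psi(\theta_*)=0$, while $\psi=\log(5+2\eta y)$ on the cycle $\{0,\pi\}$.

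Non-constant backward orbits converging to $\theta_*$ are dense among all backward orbits of $\theta_*$, and $A$ is continuous. This proves the first claim.

Such an orbit converges exponentially fast, so the series converges. It contains a point with $z\ne0$, since points with $z=0$ are fixed. The pairing in Lemma~\ref{lem:two} leaves no negative term unpaired, because $z=0$ at time $0$. Hence the sum is positive.
\end{proof}

\subsection{Construction of the repeller}
The two backward orbits of Lemma~\ref{lem:pasts} define two sequences of inverse branches of $T$ near $\theta_*$. Choose a closed arc $I$ centred at $\theta_*$, so small that the two sums $\sum\psi(\theta_{-k})$ stay positive for all starting points in $I$. The sums $\sum|\psi(\theta_{-k})|$ are bounded on $I$.

An \emph{$N$-branch} is an inverse branch $\varphi$ of $T^N$ which maps $I$ into its interior. Distinct $N$-branches have disjoint images. Put
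\[
M_\varphi=\exp\sum_{k=0}^{N-1}\psi\circ T^k\circ\varphi .
\]
The corresponding inverse branch of $\Phi^N$ has the form
\begin{equation}\label{equ:branch}
(\theta,Q)\mapsto\Big(\varphi(\theta),\ \frac{Q+R_\varphi(\theta)}{M_\varphi(\theta)}\Big),\qquad R_\varphi\ge1 .
\end{equation}

\paragraph{Exceptional branches.}
For large $N$, the first $N$ terms of the two chosen sequences give distinct $N$-branches $\varphi_1,\varphi_2$. They satisfy $1<M_{\varphi_i}\le C$ on $I$, with $C$ independent of $N$.

\paragraph{Typical branches.}
Let $h$ be the entropy of the equilibrium state and $\chi$ the integral of $\psi$. By Lemma~\ref{lem:rho}, $0<\chi<h\le\log3$. Fix $0<\epsilon<\min(\chi,h-\chi)/2$.

By the Shannon--McMillan--Breiman and Birkhoff theorems and bounded distortion, for large $n$ there are at least $e^{n(h-\epsilon/2)}$ inverse branches of $T^n$ on $I$ along which the sum of $\psi$ is within $\epsilon n/2$ of $n\chi$. A fixed number of further inverse steps brings each of their images into the interior of $I$. So for large $N$ there are at least $e^{N(h-\epsilon)}$ $N$-branches with
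\[
|\log M_\varphi-N\chi|\le\epsilon N\quad\text{on }I .
\]

\medskip
Let $\mathcal F$ consist of these branches together with $\varphi_1$ and $\varphi_2$. All of them satisfy $1<M_\varphi<3^N$. For $\bar Q$ large, the maps \eqref{equ:branch} send the box $D=I\times[-1,\bar Q]$ into its interior, with disjoint images. They are contractions for the metric $d\theta^2+\alpha\,dQ^2$ if $\alpha>0$ is small.

Their attractor $X\subset\{Q>0\}$ is a horseshoe repeller of $\Phi^N$. The derivative of $\Phi^N$ is triangular, with diagonal entries $(-3)^N$ and $M_\varphi$. So $X$ has a dominated splitting, with vertical weak direction.

\begin{lem}\label{lem:nonint}
For large $N$, the repeller $X$ is $su$-non-integrable.
\end{lem}
\begin{proof}
Let $(\theta_N,Q_N)\in X$ be the fixed point of the map \eqref{equ:branch} for $\varphi_1$. Then $\theta_N\to\theta_*$ as $N\to\infty$. The sum of $|\psi|$ over one period of $\theta_N$ is bounded independently of $N$, so
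\[
Q_N\ge\sum_{k=1}^Ne^{-\psi(\theta_N)-\dots-\psi(T^{k-1}\theta_N)}\gtrsim N .
\]
Consider the two backward orbits of this point obtained by repeating $\varphi_1$ and by repeating $\varphi_2$. Their values of $A$ in \eqref{equ:AB} converge, as $N\to\infty$, to the two distinct values of Lemma~\ref{lem:pasts}. Along both orbits, the sum of $k$ consecutive values of $\psi$ is $O(1+k/N)$, so their values of $B$ are bounded independently of $N$. The two slopes $AQ_N+B$ are therefore different for large $N$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:limit}}
Fix $N$ as in Lemma~\ref{lem:nonint}, and then $\bar Q$. For small $\lambda$, the inverse branches \eqref{equ:branch} persist as inverse branches of $G^N$ on $D$. Their attractor $X_\lambda\subset\{Q>0\}$ is a horseshoe repeller with a dominated splitting. For fixed forward and backward itineraries, the point of the repeller and its strong direction depend continuously on the map. Hence $X_\lambda$ is $su$-non-integrable.

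Points of $X_\lambda$ do not converge, by Lemma~\ref{lem:conv}. The box $D$ contains points with $Q<0$, which do converge, and its images under compositions of the inverse branches shrink to each point of $X_\lambda$. Therefore $X_\lambda\subset\partial\cC$.

Consider the Bernoulli measure on $X_\lambda$ with equal weights. Its entropy for $G^N$ is at least $N(h-\epsilon)$. By domination, its exponents converge, as $\lambda\to0$, to those of the corresponding measure on $X$. The strong exponent of that measure is $N\log3$, and the weak one is at most $N(\chi+\epsilon)$. Fact~\ref{fact:lptx} gives
\[
\liminf_{\lambda\to0^+}\HD\partial\cC\ge1+\frac{h-\chi-2\epsilon}{\log3}.
\]
Here $h-\chi=\log\rho(\eta y)$ by \eqref{equ:var}, and $\epsilon$ is arbitrarily small. Together with \eqref{equ:limsup} and the reduction of Section~\ref{sec:plane}, this proves the two limits. The case $y<0$ follows by symmetry, and the bounds on $\rho$ are in Lemma~\ref{lem:rho}.\qed

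\begin{thebibliography}{99}
\bibitem{Bed} T. Bedford, The box dimension of self-affine graphs and repellers, \emph{Nonlinearity} 2 (1989), 53--71.
\bibitem{BD} C. Bonatti and L. J. D\'iaz, Persistent nonhyperbolic transitive diffeomorphisms, \emph{Ann. of Math.} 143 (1996), 357--396.
\bibitem{Bow} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.
\bibitem{CFH} Y.-L. Cao, D.-J. Feng and W. Huang, The thermodynamic formalism for sub-additive potentials, \emph{Discrete Contin. Dyn. Syst.} 20 (2008), 639--657.
\bibitem{Cop} W. A. Coppel, The solution of equations by iteration, \emph{Proc. Cambridge Philos. Soc.} 51 (1955), 41--43.
\bibitem{DGM} N. Dobbs, J. Graczyk and N. Mihalache, Hausdorff dimension of Julia sets in the logistic family, \emph{Comm. Math. Phys.} 399 (2023).
\bibitem{Fal} K. J. Falconer, Bounded distortion and dimension for non-conformal repellers, \emph{Math. Proc. Cambridge Philos. Soc.} 115 (1994), 315--334.
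\bibitem{LSY} G. Levin, M. Sodin and P. Yuditskii, A Ruelle operator for a real Julia set, \emph{Comm. Math. Phys.} 141 (1991), 119--132.
\bibitem{LPTX} J. Li, W. Pan, Y. Tong and D. Xu, Dimensions of surface repellers and attractors of non-linear planar IFSs, arXiv:2608.30744.
\bibitem{LM} S. Liang and G. Mont\'ufar, Gradient descent with large step sizes: chaos and fractal convergence region, \emph{ICLR} 2026, arXiv:2509.25351.
\bibitem{Liu} Y. Liu, Complex fractal trainability boundary can arise from trivial non-convexity, arXiv:2406.13971.
\bibitem{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.
\bibitem{MGOY} S. W. McDonald, C. Grebogi, E. Ott and J. A. Yorke, Fractal basin boundaries, \emph{Physica D} 17 (1985), 125--153.
\bibitem{SD} J. Sohl-Dickstein, The boundary of neural network trainability is fractal, arXiv:2402.06184.
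\bibitem{Zh} Y. Zhang, Dynamical upper bounds for Hausdorff dimensions of invariant sets, \emph{Ergodic Theory Dynam. Systems} 17 (1997), 739--756.
\bibitem{Zhu} X. Zhu, Z. Wang, X. Wang, M. Zhou and R. Ge, Understanding edge-of-stability training dynamics with a minimalist example, \emph{ICLR} 2023.
\end{thebibliography}

\end{document}
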